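\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{indhypothesis}{Induction hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hpot}{\mathcal{H}_{\mathrm{pot}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks[2]

\begin{document}

\title[A short proof of higher-order linearized corrector estimates]
{A short proof of the estimates for higher-order linearized correctors
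in nonlinear stochastic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For random monotone operators satisfying a spectral gap inequality, Hensel
(arXiv:2012.04972) proved estimates of optimal scaling for all derivatives of the
correctors with respect to the macroscopic gradient. We give a short proof of
his theorem, in every dimension and under slightly weaker assumptions on the
nonlinearity. The spectral gap inequality bounds the growth of a corrector by
the size of its gradient, and the De Giorgi--Nash--Moser estimate bounds the
gradient by a small multiple of the growth. This treats the nonlinear corrector
and all of its linearizations alike. No minimal radius, large-scale regularity
theory or earlier corrector estimate is used.
\end{abstract}

\maketitle

\section{Introduction}
Let $\omega$ be a stationary random field and let $A(\omega(x),\cdot)$ be a
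uniformly monotone and Lipschitz map of $\R^d$. As $\varepsilon\to0$, the equation
\[
-\nabla\cdot A\Big(\omega\Big(\frac x\varepsilon\Big),\nabla u_\varepsilon\Big)
=\nabla\cdot f\quad\text{in }\R^d
\]
homogenizes to $-\nabla\cdot\bar A(\nabla\bar u)=\nabla\cdot f$. The two equations
are linked by the corrector $\phi_\xi$ and the skew-symmetric flux corrector
$\sigma_\xi$, which grow sublinearly and satisfy
\[
A(\omega,\xi+\nabla\phi_\xi)=\bar A(\xi)+\nabla\cdot\sigma_\xi,\qquad \xi\in\R^d .
\]
A two-scale expansion evaluates these fields at $\xi=\nabla\bar u(x)$, so its error
involves their first derivatives in $\xi$. Expansions for linearized equations
involve higher derivatives. Hensel \cite{Hensel} proved that, under a spectral gap
assumption, the derivatives of every order obey bounds with the same scaling as the
correctors of a linear equation. The purpose of this paper is a short proof of that
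theorem.

\subsection{What is simplified}
The proof in \cite{Hensel} takes its base cases from Fischer and Neukamm \cite{FN}.
It propagates moment bounds and sensitivity estimates from one order to the next by
means of a minimal radius. Three further inductions treat differences in $\xi$,
Taylor remainders, and the removal of a massive term. We prove one estimate by one
induction, whose first step is the same as all others. This rests on four observations.
\begin{enumerate}[label=\textit{\roman*)},leftmargin=0.8cm]
\item The functional derivative with respect to $\omega$ has to be computed only for
the nonlinear corrector. Differentiating the resulting formula in $\xi$ gives all
higher orders, so sensitivities need not be part of the induction hypothesis.
\item If a corrector gradient has size $S$, the spectral gap inequality shows for
$d\geq2$ that the corrector oscillates by at most $S\sqrt{\log R}$ on $B_R$. The
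De Giorgi--Nash--Moser estimate gains a factor $R^{-\beta}$ on the way back to the
unit scale. Any $\beta>0$ therefore bounds $S$ by a small multiple of itself, up to
terms of lower order.
\item This bound replaces the moment $p$ by the moment $Cp$. The loss is harmless
in the norm $\sup_pp^{-\theta}\langle|\cdot|^p\rangle^{1/p}$, because $R$ may be
chosen as a power of $p$.
\item If $A$ and $\omega$ are mollified when the massive term is added, the
approximate corrector is a smooth function of $(\omega,\xi)$ with bounded
derivatives. A qualitative Hilbert space argument removes the approximation, and
flux correctors are needed only afterwards.
\end{enumerate}
The external estimates that we use are classical and deterministic. They are stated
in Appendix~\ref{app:tools}. Observation \textit{ii)} requires the equation to be
scalar, as it is in \cite{Hensel}.

\subsection{Earlier work on linear equations}
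The massive approximation goes back at least to Papanicolaou and Varadhan \cite{PV}.
Spectral gap inequalities were introduced into the subject by Naddaf and Spencer
\cite{NS}. Gloria and Otto \cite{GO} combined them with De Giorgi's theory, applied
to Green's functions. The idea of testing the equation with powers of the corrector
also appears there. For flux correctors and the minimal radius we refer to Gloria,
Neukamm and Otto \cite{GNO}.

The closest predecessor of our method is the work of Josien and Otto \cite{JO}, which
builds on the annealed estimates of Duerinckx and Otto \cite{DO}. From \cite{JO} we
take the annealed Meyers estimate and its use, through duality in probability, in the
spectral gap inequality. We also follow its plan of playing a stochastic estimate
against a deterministic one. Variants of this buckling argument appear in
\cite{DG,GQ} and in \cite{Hensel}.

\subsection{Earlier work on nonlinear equations}
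The qualitative theory is due to Dal~Maso and Modica \cite{DM}, and algebraic rates
for convex functionals are due to Armstrong and Smart \cite{AS}. Armstrong, Ferguson
and Kuusi \cite{AFK} studied linearizations of all orders under a finite range of
dependence and proved that the effective Lagrangian is smooth. Under a spectral gap
assumption, Fischer and Neukamm \cite{FN} obtained optimal scaling for the corrector
and its first linearization. Hensel \cite{Hensel} extended this to all orders, and
Clozeau and Gloria \cite{CG} treated operators with superquadratic growth.

\subsection{Assumptions and setting}
Fix integers $d,n,L\geq1$ and constants $0<\lambda\leq\Lambda$.

\begin{assumption}[The nonlinearity]
The map $A\colon\R^n\times\R^d\to\R^d$ satisfies, for all values of the arguments:
\begin{itemize}[leftmargin=1.3cm]
\item[(A1)] $A(z,0)=0$ and
$(A(z,\xi)-A(z,\xi'))\cdot(\xi-\xi')\geq\lambda|\xi-\xi'|^2$.
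\item[(A2)$_L$] $A(z,\cdot)$ is of class $C^L$, and for $1\leq j\leq L$
\[
|\partial_\xi^jA|\leq\Lambda,\qquad
|\partial_\xi^jA(z,\xi)-\partial_\xi^jA(z',\xi')|\leq\Lambda(|z-z'|+|\xi-\xi'|).
\]
\end{itemize}
\end{assumption}

Our (A2)$_L$ follows from the condition of the same name in \cite{Hensel}. The
further condition (A3)$_L$ imposed there will not be needed. The next two
assumptions are those of \cite{Hensel}. Let $\Omega$ be the set of measurable maps
$\omega$ from $\R^d$ to the unit ball of $\R^n$, with the topology of
$L^1_{\mathrm{loc}}$. It carries a probability measure with expectation
$\langle\cdot\rangle$, and we write $\|F\|_p:=\langle|F|^p\rangle^{1/p}$.

\begin{assumption}[Stationarity and spectral gap]\leavevmode
\begin{itemize}[leftmargin=1.3cm]
\item[(P1)] The law of $\omega$ is invariant under translations of $\R^d$.
\item[(P2)] There is $\rho>0$ such that
$\|F-\langle F\rangle\|_2\leq\rho^{-1}\|\Gamma(F)\|_2$ for all random variables $F$. Here
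\[
\Gamma(F)^2:=\int\Big(\sup_{\delta\omega}\limsup_{t\to0}
\frac{|F(\omega+t\delta\omega)-F(\omega)|}{|t|}\Big)^2\dd x,
\]
and the supremum runs over smooth $\delta\omega$ with $|\delta\omega|\leq1$ and support in $B_1(x)$.
\end{itemize}
\end{assumption}

\begin{assumption}[Small-scale regularity]\leavevmode
\begin{itemize}[leftmargin=1.3cm]
\item[(R)] There are $\eta\in(0,1)$ and $\nu>0$ such that
$\big\|[\omega]_{C^\eta(B_1)}\big\|_p\leq\nu p^\nu$ for all $p\geq2$.
\end{itemize}
\end{assumption}

We use (P2) in the following well-known form.

\begin{lemma}\label{lem:SG}
If $F$ is bounded and $p\geq2$, then
$\|F-\langle F\rangle\|_p\leq p\rho^{-1}\|\Gamma(F)\|_p$.
\end{lemma}

\begin{proof}
We may assume $\langle F\rangle=0$. We have
$\Gamma(|F|^{p/2})\leq\frac p2|F|^{p/2-1}\Gamma(F)$ and
$\langle|F|^{p/2}\rangle^2\leq\langle F^2\rangle\langle|F|^{p-2}\rangle$.
Hence (P2) for $|F|^{p/2}$ and H\"older's inequality give
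\[
\|F\|_p^p\leq\Big(\|F\|_2^2+\frac{p^2}{4\rho^2}\|\Gamma(F)\|_p^2\Big)\|F\|_p^{p-2}.
\]
It remains to bound $\|F\|_2$ by (P2).
\end{proof}

\subsection{Example}
Conditions (P1), (P2) and (R) hold for Lipschitz images, with values in the unit ball,
of stationary Gaussian fields whose spectral density is bounded by a multiple of
$(1+|\cdot|)^{-d-s}$ for some $s>0$; see \cite[Lemma~3.1]{JO}.

\subsection{Notation}
The letter $p$ always denotes an exponent in $[2,\infty)$. Constants $C$ depend only
on $d,\lambda,\Lambda,\rho,\eta,\nu,L$ and the numbers $M,K$ of
Theorem~\ref{thm:main}. We write
\[
X\lesssim Y\ \text{ for }\ X\leq CY,\qquad\qquad
X\preceq Y\ \text{ for }\ X\leq Cp^CY\text{ for all }p\geq2 .
\]
By H\"older's inequality, the property $\|F\|_p\preceq1$ is preserved under finite
sums, products and positive powers. For a random field $X$ and a function space $E$ we
put $\|X\|_{p;E}:=\langle\|X\|_E^p\rangle^{1/p}$. H\"older norms include the supremum norm.

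A random field is \emph{stationary} if $X(x+y,\omega)=X(x,\omega(\cdot+y))$. Then
$\|X\|_p:=\|X(x)\|_p$ does not depend on $x$, and
$\|X\|_{p;L^2(B_R)}\lesssim R^{d/2}\|X\|_p$. By a covering argument, moment bounds
for the $L^2$ or H\"older norm of a stationary field on $B_1$ carry over to any ball
of fixed radius.

A matrix field $a$ is \emph{elliptic} if $\zeta\cdot a\zeta\geq\lambda|\zeta|^2$ and
$|a\zeta|\leq\Lambda|\zeta|$ for all $\zeta\in\R^d$. Transposes are marked by $*$,
the symmetrized tensor product is $\odot$, and $\partial_\omega A$ is the derivative
of $A$ in its first argument.

\subsection{Structure of the paper}
Section~\ref{sec:results} states the results. Section~\ref{sec:outline} divides the
argument into lemmas, which are proved in Section~\ref{sec:proofs} together with the
theorems. Appendix~\ref{app:tools} contains the elliptic estimates, and
Appendix~\ref{app:existence} constructs the approximate corrector.

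\section{Main results}\label{sec:results}

\subsection{Bounds for the linearized correctors}
The correctors $(\phi_{\xi,B},\sigma_{\xi,B})$ are specified in
Definition~\ref{def:corr} below. Their growth is measured by
\[
\mu_*(r):=\begin{cases}r^{1/2},&d=1,\\ \log^{1/2}(1+r),&d=2,\\ 1,&d\geq3.\end{cases}
\]
With $p=2q$, the following statement contains the main theorem of \cite{Hensel}.

\begin{theorem}[Estimates for linearized correctors of all orders]\label{thm:main}
Assume \emph{(A1), (A2)$_L$, (P1), (P2)} and \emph{(R)}, and let $M>0$.
\begin{enumerate}[label=\emph{(\alph*)},leftmargin=0.8cm]
\item The correctors of order $k\leq L$ exist and are unique. For all $p$ and $R\geq1$,
the map $\xi\mapsto(\phi_\xi,\sigma_\xi)$ is of class $C^L$ with values in
$L^p(\Omega;H^1(B_R))$, and
$\partial_\xi^k(\phi_\xi,\sigma_\xi)[B]=(\phi_{\xi,B},\sigma_{\xi,B})$ for $B$ of order $k$.
\item Let $B=w_1\odot\cdots\odot w_L$. For all $|\xi|\leq M$, $p\geq2$, $x_0\in\R^d$ and all
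deterministic, compactly supported, square-integrable $g_\phi,g_\sigma$,
\begin{align}
\Big\|\Big(\int g_\phi\cdot\nabla\phi_{\xi,B},\int g_\sigma^{ij}\cdot\nabla\sigma_{\xi,B}^{ij}\Big)\Big\|_p
&\leq Cp^C|B|\,\|(g_\phi,g_\sigma)\|_{L^2(\R^d)},\label{eq:main1}\\
\|(\nabla\phi_{\xi,B},\nabla\sigma_{\xi,B})\|_{p;L^2(B_1)}&\leq Cp^C|B|,\label{eq:main2}\\
\|(\phi_{\xi,B},\sigma_{\xi,B})\|_{p;L^2(B_1(x_0))}&\leq Cp^C|B|\,\mu_*(1+|x_0|).\label{eq:main3}
\end{align}
\item Let $B$ be as in \emph{(b)} and let $K\geq0$ be an integer. Under
\emph{(A2)$_{L+K}$}, part \emph{(a)} allows us to define the Taylor remainders
\[
(\Phi^K_{\xi_0,B},\Sigma^K_{\xi_0,B})(\xi):=(\phi_{\xi,B},\sigma_{\xi,B})
-\sum_{k=0}^K\frac1{k!}\partial_\xi^k(\phi_{\xi_0,B},\sigma_{\xi_0,B})\big[(\xi-\xi_0)^{\odot k}\big].
\]
Under \emph{(A2)$_{L+K+1}$} and for $|\xi|,|\xi_0|\leq M$, they satisfy
\eqref{eq:main1}--\eqref{eq:main3} with the factor $|B|$ replaced by $|B|\,|\xi-\xi_0|^{K+1}$.
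\end{enumerate}
\end{theorem}

\subsection{Regularity of the homogenized operator}
The second theorem of \cite{Hensel} comes with the proof.

\begin{theorem}[Derivatives of the homogenized operator]\label{thm:hom}
Under the assumptions of Theorem~\ref{thm:main}, the map $\bar A(\xi):=\langle q_\xi\rangle$
is of class $C^L$. For $B=w_1\odot\cdots\odot w_L$ we have
$\partial_\xi^L\bar A(\xi)[B]=\langle q_{\xi,B}\rangle$, and this is bounded by $C|B|$
for $|\xi|\leq M$.
\end{theorem}

\subsection{Basic definitions}
Let $B=w_1\odot\cdots\odot w_k$ with $0\leq k\leq L$. If $k=0$, we set $B=1$ and omit
it from the notation. The flux of order zero is $q_\xi:=A(\omega,\xi+\nabla\phi_\xi)$.
For $k\geq1$ the flux is given by Fa\`a di Bruno's formula
\begin{equation}\label{eq:flux}
q_{\xi,B}:=\sum_\Pi\partial_\xi^{|\Pi|}A(\omega,\xi+\nabla\phi_\xi)
\Big[\bigodot_{\pi\in\Pi}\big(\one_{|\pi|=1}w_\pi+\nabla\phi_{\xi,w_\pi}\big)\Big],
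\end{equation}
where $\Pi$ runs over the partitions of $\{1,\dots,k\}$ and
$w_\pi:=\bigodot_{i\in\pi}w_i$. Only the partition with one block involves the order
$k$. Thus
\begin{equation}\label{eq:split}
q_{\xi,B}=a_\xi\nabla\phi_{\xi,B}+f_{\xi,B},\qquad a_\xi:=\partial_\xi A(\omega,\xi+\nabla\phi_\xi),
\end{equation}
where $a_\xi$ is elliptic and $f_{\xi,B}$ is determined by the lower orders.

\begin{definition}[Correctors of order $k$]\label{def:corr}
The correctors are random fields $\phi_{\xi,B}$ and $\sigma_{\xi,B}$, with values in
$\R$ and in the skew-symmetric matrices, that have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=0.8cm]
\item Almost surely they lie in $H^1_{\mathrm{loc}}(\R^d)$, have mean zero on $B_1$, and satisfy
\begin{equation}\label{eq:corr}
\nabla\cdot q_{\xi,B}=0,\quad
-\Delta\sigma^{ij}_{\xi,B}=\partial_iq^j_{\xi,B}-\partial_jq^i_{\xi,B},\quad
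\sum_j\partial_j\sigma^{ij}_{\xi,B}=q^i_{\xi,B}-\langle q^i_{\xi,B}\rangle .
\end{equation}
\item Their gradients are stationary and centered, with finite second moments.
\item Almost surely $R^{-2}\fint_{B_R}|(\phi_{\xi,B},\sigma_{\xi,B})|^2\to0$ as $R\to\infty$.
\end{enumerate}
\end{definition}

\section{Outline of strategy}\label{sec:outline}
From now on the assumptions of Theorem~\ref{thm:main} are in force.

\subsection{One norm for the three estimates}
Let $X$ be stationary with $\|X\|_2<\infty$. Let $\cF_p(X)\in[0,\infty]$ be the best
constant in
\begin{equation}\label{eq:Fp}
\Big\|\int g\cdot(X-\langle X\rangle)\Big\|_p\leq\cF_p(X)\|g\|_{L^2(\R^d)},
\qquad g\in C_c^\infty(\R^d),
\end{equation}
and set
\[
N_p(X):=\|X\|_{p;L^2(B_1)}+\cF_p(X).
\]
Since $\|\int g\cdot X\|_2\leq\|g\|_{L^1}\|X\|_2$, Fatou's lemma shows that
\eqref{eq:Fp} extends to $g\in L^1\cap L^2$, and that $N_p$ is lower semicontinuous
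with respect to $\|\cdot\|_2$. The estimates \eqref{eq:main1} and \eqref{eq:main2} are
bounds for $N_p$. They imply \eqref{eq:main3} by the following standard fact.

\begin{lemma}[Growth]\label{lem:growth}
Let $u$ be a random field in $H^1_{\mathrm{loc}}(\R^d)$ with $\fint_{B_1}u=0$ whose
gradient is stationary, centered and square-integrable. Then, for $x\in\R^d$ and $R\geq1$,
\[
\|u\|_{p;L^2(B_1(x))}\lesssim\mu_*(1+|x|)N_p(\nabla u),\qquad
\|u\|_{p;L^2(B_R)}\lesssim R^{d/2}\mu_*(R)N_p(\nabla u).
\]
\end{lemma}

\subsection{The regularized problem}
For $T\geq1$ let $\chi_T$ be a smooth probability density, on $\R^d$ or $\R^{n+d}$,
supported in the ball of radius $1/T$. Set
\[
\omega^T:=\chi_T*\omega,\qquad A^T(z,\xi):=(\chi_T*A)(z,\xi)-(\chi_T*A)(z,0).
\]
Then $\|\omega^T\|_{p;C^\eta(B_2)}\preceq1$ by (R). The map $A^T$ is smooth and
satisfies (A1) and (A2)$_L$. Consequently,
\begin{equation}\label{eq:AT}
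|\partial_\xi^jA^T|,\ |\partial_\xi^{j+1}A^T|,\ |\partial_\xi^j\partial_\omega A^T|\leq\Lambda
\quad(1\leq j\leq L),\qquad|\partial_\omega A^T(z,\xi)|\leq\Lambda|\xi|.
\end{equation}
We approximate the corrector by the solution of
\begin{equation}\label{eq:massive}
\frac1T\phi^T_\xi=\nabla\cdot q^T_\xi,\qquad q^T_\xi:=A^T(\omega^T,\xi+\nabla\phi^T_\xi).
\end{equation}
Let $\alpha\in(0,\eta]$ be the exponent that Lemma~\ref{lem:local} provides for $\gamma=\eta$.

\begin{lemma}[Existence and smoothness]\label{lem:existence}
Fix $T\geq1$. For every $(\omega,\xi)\in L^\infty(\R^d;\R^n)\times\R^d$, equation
\eqref{eq:massive} has a unique solution in $C^{1,\alpha}(\R^d)$. The map
$(\omega,\xi)\mapsto\phi^T_\xi\in C^{1,\alpha}(\R^d)$ is smooth. It is bounded on
bounded sets, as is each of its derivatives. Its restriction to $\omega\in\Omega$
defines a stationary random field.
\end{lemma}

These bounds depend on $T$ and will be used only qualitatively. We define
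$(\phi^T_{\xi,B},q^T_{\xi,B}):=\partial_\xi^k(\phi^T_\xi,q^T_\xi)[B]$. These fields are
bounded and stationary, so $\langle\nabla\phi^T_{\xi,B}\rangle=0$. They satisfy
$\frac1T\phi^T_{\xi,B}=\nabla\cdot q^T_{\xi,B}$, and the chain rule gives
\eqref{eq:flux} and \eqref{eq:split} with a superscript $T$ throughout.
The main work is the following estimate.

\begin{proposition}[Estimates for regularized correctors]\label{prop:uniform}
Uniformly in $T\geq1$, $|\xi|\leq M$ and symmetric tensors $B$ of order $k\leq L$,
\[
\|\nabla\phi^T_{\xi,B}\|_p+N_p(\nabla\phi^T_{\xi,B})+N_p(q^T_{\xi,B})\preceq|B|.
\]
\end{proposition}

\subsection{The induction hypothesis}
The symmetric tensors of order $k$ have a basis consisting of powers $e^{\odot k}$
of unit vectors. By linearity it suffices to treat these. Fix $T\geq1$, $|\xi|\leq M$
and a unit vector $e$, and put
\[
\phi(t):=\phi^T_{\xi+te},\qquad
(q,a,b)(t):=(A^T,\partial_\xi A^T,\partial_\omega A^T)\big(\omega^T,\xi+te+\nabla\phi(t)\big).
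\]
A subscript $j$ on a function of $t$ denotes its $j$th derivative at $t=0$. We shall estimate
\[
S_k(p):=\|\nabla\phi_k\|_{p;C^\alpha(B_1)},\qquad0\leq k\leq L.
\]

\begin{indhypothesis}
(H$_k$)\quad $S_j(p)\preceq1$ for all $0\leq j<k$.
\end{indhypothesis}

Since (H$_0$) is empty, there is no separate base case. Indeed, for every $k\geq0$
the field $\phi_k$ solves an equation of the form
\begin{equation}\label{eq:phik}
\frac1T\phi_k=\nabla\cdot(\hat a\nabla\phi_k+f_k)
\end{equation}
with stationary $f_k$ and stationary elliptic $\hat a$. For $k\geq1$ take
$\hat a:=a_0$ and $f_k:=q_k-a_0\nabla\phi_k$. For $k=0$ take
$\hat a:=\int_0^1\partial_\xi A^T(\omega^T,\xi+s\nabla\phi_0)\dd s$ and
$f_0:=A^T(\omega^T,\xi)$. The hypothesis (H$_k$) is used through the bounds
\begin{gather}
\|(q_j,a_j,b_j)\|_p\preceq1\quad(j<k),\qquad\|(q_k,a_k,b_k)\|_p\preceq1+S_k(p),\label{eq:coeff}\\
\|f_0\|_{p;C^\eta(B_2)}\preceq1,\qquad\|(a_0,f_k)\|_{p;C^\alpha(B_2)}\preceq1\quad\text{if }k\geq1.\label{eq:data}
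\end{gather}
To check them, note first that $|a_0|\leq\Lambda$ and
$|q_0|,|b_0|\leq\Lambda|\xi+\nabla\phi_0|$. For $1\leq j\leq k$, each of $q_j,a_j,b_j$
is a sum of terms
\[
\partial_\xi^iD(\omega^T,\xi+\nabla\phi_0)[U_{j_1},\dots,U_{j_i}],\qquad
U_l:=\one_{l=1}e+\nabla\phi_l,
\]
with $D\in\{A^T,\partial_\xi A^T,\partial_\omega A^T\}$ and positive indices
$j_1+\dots+j_i=j$. The coefficient $\partial_\xi^iD$ is bounded by \eqref{eq:AT}, and
$U_j$ occurs only in the term with $i=1$. This gives \eqref{eq:coeff}. For $D=A^T$ the
coefficient is also Lipschitz in both arguments. Since $C^\alpha$ is an algebra, this
gives the second bound in \eqref{eq:data}. The first follows from \eqref{eq:AT} and (R).

\subsection{The induction step}
The next three lemmas form a loop. It leads from the gradient to its fluctuations,
then to the oscillation of $\phi_k$ on $B_2$, and back to the gradient. We write
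$c_k:=\fint_{B_2}\phi_k$.

\begin{lemma}[Fluctuation estimate]\label{lem:fluct}
Under \emph{(H$_k$)} we have $N_p(\nabla\phi_k)+N_p(q_k)\preceq1+S_k(Cp)$.
\end{lemma}

\begin{lemma}[Oscillation estimate]\label{lem:osc}
Under \emph{(H$_k$)} we have $\|\frac1T\phi_k\|_p\preceq1$. Moreover, there is
$\kappa=\kappa(d,\lambda,\Lambda)>0$ such that, uniformly in $R\geq4$,
\[
\|\phi_k-c_k\|_{p;L^2(B_2)}\preceq R^{-\kappa}N_p(\nabla\phi_k)+R^{2+d/2}.
\]
\end{lemma}

\begin{lemma}[Gradient estimate]\label{lem:grad}
Under \emph{(H$_k$)} we have $S_k(p)\preceq1+\|\phi_k-c_k\|_{2p;L^2(B_2)}$.
\end{lemma}

\subsection{The limit passage and the flux correctors}
We recall the usual calculus of stationary fields \cite[Chapter~7]{JKO}. Let $\cH$ be
the Hilbert space of stationary vector fields with the norm $\|\cdot\|_2$. Let $\cH^1$
be the space of stationary scalar fields $\psi$ with
$\|\psi\|_2+\|\nabla\psi\|_2<\infty$. Let $\Hpot$ be the closure of $\nabla\cH^1$ in
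$\cH$, and let $\cP$ be the orthogonal projection onto it. Every element of $\Hpot$ is
centered and is the gradient of a unique random field in $H^1_{\mathrm{loc}}$ with
mean zero on $B_1$. For $X\in\cH$ and stationary $h$ with $\|h\|_2<\infty$,
\begin{equation}\label{eq:ibp}
\nabla\cdot X=h\ \text{ almost surely}\quad\Longleftrightarrow\quad
\langle X\cdot\nabla\psi\rangle=-\langle h\psi\rangle\ \text{ for all }\psi\in\cH^1 .
\end{equation}
The following variant of C\'ea's lemma removes the regularization at every order.

\begin{lemma}[Limit passage]\label{lem:limit}
Let $\cA_m,\cA\colon\cH\to\cH$ be strongly monotone and Lipschitz with common
constants, and let $\cA_m(Z)\to\cA(Z)$ for every $Z\in\cH$. Suppose that
$T_m\to\infty$ and that $u_m\in\cH^1$ solves $\frac1{T_m}u_m=\nabla\cdot\cA_m(\nabla u_m)$.
Then $\nabla u_m$ converges in $\cH$ to the unique $X\in\Hpot$ with $\nabla\cdot\cA(X)=0$.
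\end{lemma}

The gradient of the flux corrector is a projection of the flux, so it is covered by our last lemma.

\begin{lemma}[Projection estimate]\label{lem:proj}
For all $X\in\cH$ we have $N_p(\cP X)\lesssim N_p(X)$.
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:growth} {\normalfont(Growth)}}
Put $m_r(x):=\fint_{B_r(x)}u$. Integrating the identity
$\partial_rm_r(x)=\fint_{B_r}\frac yr\cdot\nabla u(x+y)\dd y$ over $1<r<R$ gives
\[
m_R(x)-m_1(x)=\int g(y)\cdot\nabla u(x+y)\dd y,\qquad
|g(y)|\lesssim(1+|y|)^{1-d}\one_{|y|<R}.
\]
Here $\|g\|_{L^2}\lesssim\mu_*(R)$. For $R=1+|x|$ we also have
\[
m_R(x)-m_R(0)=\int_0^1\fint_{B_R(sx)}x\cdot\nabla u\dd s=\int\tilde g\cdot\nabla u,
\qquad\|\tilde g\|_{L^2}\lesssim R^{1-d/2}\lesssim\mu_*(R).
\]
Since $m_1(0)=0$, it follows that $\|m_1(x)\|_p\lesssim\mu_*(1+|x|)\cF_p(\nabla u)$.
Poincar\'e's inequality on $B_1(x)$ now gives the first estimate. The second follows
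from $\int_{B_R}u^2\lesssim\int_{B_R}\|u\|_{L^2(B_1(x))}^2\dd x$ and Minkowski's
inequality in $L^{p/2}(\Omega)$.\qed

\subsection{Proof of Lemma~\ref{lem:fluct} {\normalfont(Fluctuation estimate)}}
The local parts of both norms are bounded by \eqref{eq:coeff} and the definition of
$S_k$. For the remaining parts, fix vector fields $g,\tilde g\in C_c^\infty(\R^d)$ with
$\|(g,\tilde g)\|_{L^2}\leq1$ and consider
\[
F(t):=\int g\cdot\nabla\phi(t)+\tilde g\cdot q(t).
\]
By Lemma~\ref{lem:existence}, $F$ is smooth in $(t,\omega)$ and $F_k$ is a bounded
random variable. We have to estimate $\|F_k-\langle F_k\rangle\|_p$.

\textit{Step 1 (The functional derivative of $F$):}
Let $\delta$ denote the derivative in a smooth, compactly supported direction
$\delta\omega$, and let $\delta\omega^T:=\chi_T*\delta\omega$. For every $t$,
\[
\frac1T\delta\phi=\nabla\cdot\delta q,\qquad\delta q=a\nabla\delta\phi+b\,\delta\omega^T .
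\]
The source $b\,\delta\omega^T$ has compact support. By the uniqueness in Step~1 of
Appendix~\ref{app:existence}, $\delta\phi$ is the Lax--Milgram solution in
$H^1(\R^d)$. Let $v(t)\in H^1(\R^d)$ solve the dual problem
\begin{equation}\label{eq:dual}
\frac1Tv=\nabla\cdot(a^*W+g),\qquad W:=\tilde g+\nabla v .
\end{equation}
Testing each equation with the solution of the other gives
$\int(g+a^*\tilde g)\cdot\nabla\delta\phi=\int\nabla v\cdot b\,\delta\omega^T$. Therefore
\begin{equation}\label{eq:dF}
\delta F(t)=\int b(t)^*W(t)\cdot\delta\omega^T .
\end{equation}

\textit{Step 2 (Differentiation in $t$):}
The maps $t\mapsto a(t),b(t)\in L^\infty$ are smooth, and hence so is
$t\mapsto W(t)\in L^2$. By \eqref{eq:dF} we have
$\delta F_k=\int G\cdot\delta\omega^T$ with $G:=(b^*W)_k$. If $|\delta\omega|\leq\one_{B_1(x)}$,
then $|\delta F_k|\leq\int_{B_2(x)}|G|$. So $\Gamma(F_k)\lesssim\|G\|_{L^2(\R^d)}$, and
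Lemma~\ref{lem:SG} yields
\begin{equation}\label{eq:FG}
\|F_k-\langle F_k\rangle\|_p\lesssim p\,\|G\|_{p;L^2(\R^d)} .
\end{equation}
For $f\in L^2(\R^d;\R^d)$ write $\cS f:=\nabla u$, where $u\in H^1(\R^d)$ solves
$\frac1Tu=\nabla\cdot(a_0^*\nabla u+f)$. Differentiating \eqref{eq:dual}, we find
\[
W_0=\tilde g+\cS(g+a_0^*\tilde g),\qquad
W_j=\sum_{i=1}^j\binom ji\cS(a_i^*W_{j-i})\quad(j\geq1).
\]
Hence $G$ is a sum of at most $C$ terms of the form
\begin{equation}\label{eq:chain}
b_{i_0}^*\,\cS a_{i_1}^*\cdots\cS a_{i_m}^*W_0,\qquad
i_0+\dots+i_m=k,\quad i_0\geq0,\quad i_1,\dots,i_m\geq1,
\end{equation}
where $0\leq m\leq k$.

\textit{Step 3 (Duality in probability):}
Let $\cX_r:=L^2(\R^d;L^r(\Omega))$. By Lemma~\ref{lem:Meyers}, $\cS$ is bounded on
$\cX_r$ for $2\leq r\leq r_0$. Define $s$ by $\frac1s+\frac1p=\frac12$. Since moments
increase with $p$, we may assume that $p$ is so large that $s\leq r_0$. We have
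\[
\|G\|_{p;L^2(\R^d)}=\sup\big\{\|YG\|_{\cX_2}:Y\text{ a random variable with }\|Y\|_s\leq1\big\}.
\]
The factor $Y$ does not depend on $x$, so it commutes with $\cS$. In particular
$\|YW_0\|_{\cX_s}\lesssim1$. By H\"older's inequality, multiplication by a stationary
field $X$ maps $\cX_r$ to $\cX_{\tilde r}$ with norm at most $\|X\|_{(k+1)p}$, where
$\frac1{\tilde r}=\frac1r+\frac1{(k+1)p}$. There are at most $k+1$ multiplications in
\eqref{eq:chain}, so all exponents stay in $[2,s]$. The term \eqref{eq:chain}
therefore contributes at most
\[
C\,\|b_{i_0}\|_{(k+1)p}\prod_{l=1}^m\|a_{i_l}\|_{(k+1)p}\preceq1+S_k((k+1)p)
\]
to $\|YG\|_{\cX_2}$. Here we used \eqref{eq:coeff} and the fact that at most one of
the indices equals $k$. Together with \eqref{eq:FG}, this proves the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:osc} {\normalfont(Oscillation estimate)}}
\textit{Step 1 (The massive term):}
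Apply \eqref{eq:ibp} to \eqref{eq:phik} with $\psi=|\phi_k|^{p-2}\phi_k$. By Young's inequality,
\[
\frac1T\langle|\phi_k|^p\rangle
=-(p-1)\big\langle|\phi_k|^{p-2}\nabla\phi_k\cdot(\hat a\nabla\phi_k+f_k)\big\rangle
\leq\frac p{4\lambda}\big\langle|\phi_k|^{p-2}|f_k|^2\big\rangle .
\]
H\"older's inequality gives $\frac1T\|\phi_k\|_p^2\leq\frac p{4\lambda}\|f_k\|_p^2$.
Since $T\geq1$, the first claim follows from \eqref{eq:data}.

\textit{Step 2 (From scale $R$ to scale one):}
Let $u:=\phi_k-\fint_{B_1}\phi_k$, and let $\tilde u\in H^1_0(B_R)$ solve
$-\nabla\cdot\hat a\nabla\tilde u=\nabla\cdot f_k-\frac1T\phi_k$. The energy estimate
and Poincar\'e's inequality give
\[
\|\tilde u\|_{L^2(B_R)}\lesssim R^2\big\|\big(f_k,\tfrac1T\phi_k\big)\big\|_{L^2(B_R)},
\qquad\text{hence}\qquad\|\tilde u\|_{p;L^2(B_R)}\preceq R^{2+d/2}.
\]
The difference $u-\tilde u$ is $\hat a$-harmonic in $B_R$. By \eqref{eq:DG},
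\begin{align*}
\|\phi_k-c_k\|_{L^2(B_2)}&\lesssim\osc_{B_2}(u-\tilde u)+\|\tilde u\|_{L^2(B_2)}\\
&\lesssim R^{-\beta-d/2}\|u\|_{L^2(B_R)}+\|\tilde u\|_{L^2(B_R)} .
\end{align*}
Taking moments and using Lemma~\ref{lem:growth}, we obtain
\[
\|\phi_k-c_k\|_{p;L^2(B_2)}\preceq R^{-\beta}\mu_*(R)N_p(\nabla\phi_k)+R^{2+d/2}.
\]
Finally, $R^{-\beta}\mu_*(R)\lesssim R^{-\beta/2}$. For $d\geq2$ this holds because
$\beta>0$, and for $d=1$ because $\beta=1$.\qed

\subsection{Proof of Lemma~\ref{lem:grad} {\normalfont(Gradient estimate)}}
We apply Lemma~\ref{lem:local} to $u=\phi_k-c_k$, with $f=f_k$ and $h=-c_k/T$.
For $k=0$ we choose
\begin{equation}\label{eq:afrak}
\mathbf a(x,\zeta)=A^T(\omega^T(x),\xi+\zeta)-A^T(\omega^T(x),\xi),
\end{equation}
with $\gamma=\eta$ and $H=1+\Lambda[\omega^T]_{C^\eta(B_2)}$. For $k\geq1$ we choose
$\mathbf a(x,\zeta)=a_0(x)\zeta$, with $\gamma=\alpha$ and $H=1+[a_0]_{C^\alpha(B_2)}$.
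In both cases
\[
\|\nabla\phi_k\|_{C^\alpha(B_1)}\lesssim
H^C\Big(\|\phi_k-c_k\|_{L^2(B_2)}+\|f_k\|_{C^\gamma(B_2)}+\frac{|c_k|}T\Big).
\]
By (R), \eqref{eq:data} and Lemma~\ref{lem:osc}, each of $H^C$, $\|f_k\|_{C^\gamma(B_2)}$
and $c_k/T$ satisfies $\|\cdot\|_p\preceq1$. The Cauchy--Schwarz inequality gives the claim.\qed

\subsection{Proof of Proposition~\ref{prop:uniform} {\normalfont(Estimates for regularized correctors)}}
Assume (H$_k$). Lemmas~\ref{lem:grad}, \ref{lem:osc} and \ref{lem:fluct} provide a
constant $C_0\geq1$, independent of $T$, such that
\begin{equation}\label{eq:loop}
S_k(p)\leq C_0p^{C_0}\big(R^{-\kappa}S_k(C_0p)+R^{C_0}\big)\qquad\text{for all }p\geq2,\ R\geq4 .
\end{equation}
Set $\theta:=C_0+C_0^2/\kappa$ and $S_*:=\sup_{p\geq2}p^{-\theta}S_k(p)$. This supremum
is finite by Lemma~\ref{lem:existence}. Choose $R_0\geq4$ with
$C_0^{1+\theta}R_0^{-\kappa}\leq\frac12$. With $R=R_0p^{C_0/\kappa}$, inequality
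\eqref{eq:loop} gives
\[
p^{-\theta}S_k(p)\leq\tfrac12S_*+C_0R_0^{C_0}.
\]
Hence $S_*\leq2C_0R_0^{C_0}$, that is, $S_k(p)\preceq1$. By induction this holds for all
$k\leq L$. Lemma~\ref{lem:fluct} then gives the proposition for $B=e^{\odot k}$, and
linearity gives it for all $B$.\qed

\subsection{Proof of Lemma~\ref{lem:limit} {\normalfont(Limit passage)}}
Denote the common constants by $\lambda$ and $\Lambda$. By \eqref{eq:ibp}, the limit
equation means $\cA(X)\perp\Hpot$. It has a unique solution because $\cP\cA$ is strongly
monotone and Lipschitz on $\Hpot$. For $\psi\in\cH^1$ put $Z_m:=\nabla u_m-\nabla\psi$.
Monotonicity and the two equations give
\begin{align*}
\lambda\|Z_m\|_2^2
&\leq-\frac1{T_m}\langle u_m(u_m-\psi)\rangle+\big\langle(\cA(X)-\cA_m(\nabla\psi))\cdot Z_m\big\rangle\\
&\leq\frac{\|\psi\|_2^2}{4T_m}+\|\cA(X)-\cA_m(\nabla\psi)\|_2\|Z_m\|_2 .
\end{align*}
Thus $\limsup_m\|Z_m\|_2\leq\frac\Lambda\lambda\|X-\nabla\psi\|_2$. Now let $\nabla\psi$ tend to $X$.\qed

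\subsection{Proof of Lemma~\ref{lem:proj} {\normalfont(Projection estimate)}}
Let $u_T\in\cH^1$ be the Lax--Milgram solution of $\frac1Tu_T=\nabla\cdot(\nabla u_T-X)$.
By Lemma~\ref{lem:limit}, $\nabla u_T\to\cP X$. For $g\in C_c^\infty$, the function
$v:=(\Delta-\frac1T)^{-1}\nabla\cdot g$ and its derivatives decay exponentially, and
$\|\nabla v\|_{L^2}\leq\|g\|_{L^2}$. Integration by parts gives
\[
\int g\cdot\nabla u_T=\int\nabla v\cdot X=\int\nabla v\cdot(X-\langle X\rangle).
\]
Letting $T\to\infty$, we find $\cF_p(\cP X)\leq\cF_p(X)$.

For the local part write $\cP X=\nabla u$, so that $\Delta u=\nabla\cdot X$. Let
$\tilde u\in H^1_0(B_2)$ solve the same equation. Then
$\|\nabla\tilde u\|_{L^2(B_2)}\leq\|X\|_{L^2(B_2)}$, and $\nabla(u-\tilde u)$ is harmonic
in $B_2$. The mean value property yields
\[
\int_{B_1}|\nabla u|^2\lesssim\int_{B_2}|X|^2+\int_{B_1}\Big|\fint_{B_1(x)}\nabla u\Big|^2\dd x .
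\]
Hence $\|\cP X\|_{p;L^2(B_1)}\lesssim\|X\|_{p;L^2(B_2)}+\cF_p(\cP X)\lesssim N_p(X)$.\qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:hom}}
\textit{Step 1 (Construction of $\phi_{\xi,B}$):}
Let $T_m\to\infty$ and $\xi_m\to\xi$. We show, order by order, that
$\nabla\phi^{T_m}_{\xi_m,B}$ converges in $\cH$ to a field $\nabla\phi_{\xi,B}\in\Hpot$
that does not depend on the sequences. By Proposition~\ref{prop:uniform} and H\"older's
inequality, the convergence then holds in every norm $\|\cdot\|_p$. We use that
$\|\omega^T-\omega\|_p\to0$ and
\[
|(A^T-A)(z,\zeta)|\leq\frac{2\Lambda}T|\zeta|,\qquad
|\partial_\xi^j(A^T-A)|\leq\frac{2\Lambda}T\quad(1\leq j\leq L).
\]

At order zero, apply Lemma~\ref{lem:limit} to
$\cA_m(Z)=A^{T_m}(\omega^{T_m},\xi_m+Z)$. These maps converge pointwise to
$\cA(Z)=A(\omega,\xi+Z)$ by dominated convergence. It follows that the bounded
coefficients $\partial_\xi^jA^{T_m}(\omega^{T_m},\xi_m+\nabla\phi^{T_m}_{\xi_m})$,
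$1\leq j\leq L$, converge to $\partial_\xi^jA(\omega,\xi+\nabla\phi_\xi)$ in every
$\|\cdot\|_p$.

At order $k\geq1$, the convergence of the lower orders gives
$f^{T_m}_{\xi_m,B}\to f_{\xi,B}$ in $\cH$. So Lemma~\ref{lem:limit} applies to
$\cA_m(Z)=a^{T_m}_{\xi_m}Z+f^{T_m}_{\xi_m,B}$ and $\cA(Z)=a_\xi Z+f_{\xi,B}$.

In both cases $q^{T_m}_{\xi_m,B}\to q_{\xi,B}$ in $\cH$ and $\nabla\cdot q_{\xi,B}=0$.
Since $\xi_m\to\xi$ was arbitrary, the convergence as $T\to\infty$ is locally uniform
in $\xi$, for all derivatives up to order $L$. Therefore
\begin{equation}\label{eq:CL}
\xi\mapsto(\nabla\phi_\xi,q_\xi)\in\cH\times\cH\ \text{ is of class }C^L,\qquad
\partial_\xi^k(\nabla\phi_\xi,q_\xi)[B]=(\nabla\phi_{\xi,B},q_{\xi,B}).
\end{equation}

\textit{Step 2 (Construction of $\sigma_{\xi,B}$ and the estimates):}
With $e_1,\dots,e_d$ the standard basis, set
\[
\nabla\sigma^{ij}_{\xi,B}:=\cP\big(q^i_{\xi,B}e_j-q^j_{\xi,B}e_i\big),
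\]
and normalize $\phi_{\xi,B}$ and $\sigma_{\xi,B}$ to have mean zero on $B_1$. Then
$\sigma_{\xi,B}$ is skew-symmetric and solves the second equation in \eqref{eq:corr}.
Proposition~\ref{prop:uniform}, the lower semicontinuity of $N_p$ and
Lemma~\ref{lem:proj} give
\begin{equation}\label{eq:final}
N_p(\nabla\phi_{\xi,B})+N_p(q_{\xi,B})+N_p(\nabla\sigma_{\xi,B})\preceq|B|\qquad(|\xi|\leq M).
\end{equation}
This contains \eqref{eq:main1} and \eqref{eq:main2}, and Lemma~\ref{lem:growth} gives \eqref{eq:main3}.

Two properties in Definition~\ref{def:corr} remain to be checked. By the first two
equations in \eqref{eq:corr}, the centered stationary field
$Z:=\sum_j\partial_j\sigma^{ij}_{\xi,B}-q^i_{\xi,B}+\langle q^i_{\xi,B}\rangle$ is
harmonic. So $\|Z\|_2=\|\fint_{B_R}Z\|_2\lesssim|B|R^{-d/2}$ for all $R$ by
\eqref{eq:final}. Hence $Z=0$, which is the third equation. Next,
Lemma~\ref{lem:growth} gives
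$\langle R^{-2}\fint_{B_R}|(\phi_{\xi,B},\sigma_{\xi,B})|^2\rangle\lesssim|B|^2/R$.
This is summable over dyadic $R$, and (iii) follows.

\textit{Step 3 (Uniqueness):}
Suppose that the lower orders are unique. The difference $u$ of two candidates for
$\phi_{\xi,B}$ solves $\nabla\cdot\tilde a\nabla u=0$ for an elliptic $\tilde a$. (At
order zero, $\tilde a$ is the mean of $\partial_\xi A$ over the segment between the two
gradients.) Caccioppoli's inequality and (iii) give $\fint_{B_R}|\nabla u|^2\to0$ almost
surely. These averages of an integrable stationary field are uniformly integrable and
have expectation $\|\nabla u\|_2^2$. Hence $u=0$. The same argument with the Laplacian
applies to $\sigma_{\xi,B}$. This completes the proof of (b). Theorem~\ref{thm:hom}
follows from \eqref{eq:CL} and \eqref{eq:final} by taking expectations.

\textit{Step 4 (Derivatives and Taylor remainders):}
By \eqref{eq:CL} and the linearity of $\cP$, the map
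$\xi\mapsto V_\xi:=(\nabla\phi_\xi,\nabla\sigma_\xi)$ is of class $C^L$ for
$\|\cdot\|_2$, with derivatives $V_{\xi,B}:=(\nabla\phi_{\xi,B},\nabla\sigma_{\xi,B})$.
By \eqref{eq:final} and H\"older's inequality, these derivatives are continuous in
every norm $\|\cdot\|_{p;L^2(B_R)}$. So the map is of class $C^L$ for these norms too,
and Poincar\'e's inequality gives (a).

Under (A2)$_{L+K+1}$, everything above holds up to order $L+K+1$. With $y:=\xi-\xi_0$,
Taylor's formula reads
\[
\nabla(\Phi^K_{\xi_0,B},\Sigma^K_{\xi_0,B})(\xi)
=\int_0^1\frac{(1-s)^K}{K!}\,V_{\xi_0+sy,\;B\odot y^{\odot(K+1)}}\dd s .
\]
Since $N_p$ is convex and lower semicontinuous, \eqref{eq:final} bounds $N_p$ of this
field by $Cp^C|B||y|^{K+1}$. The remainders have mean zero on $B_1$, so
Lemma~\ref{lem:growth} applies to them. This proves (c).\qed

\appendix

\section{Tools from elliptic regularity theory}\label{app:tools}
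We use two classical interior estimates. Both hold for $d=1$ as well, as one sees by
adding a dummy variable.

\begin{enumerate}[label=(E\arabic*),leftmargin=1cm]
\item \emph{De Giorgi--Nash--Moser} \cite[Theorem~8.24]{GT}. There are $\beta>0$ and $C$,
depending only on $d,\lambda,\Lambda$, with the following property. If $a$ is elliptic,
$1\leq T\leq\infty$, and $u\in H^1(B_2)$ solves $\frac1Tu-\nabla\cdot(a\nabla u+f)=h$, then
\[
\|u\|_{C^\beta(B_{3/2})}\leq C\big(\|u\|_{L^2(B_2)}+\|(f,h)\|_{L^\infty(B_2)}\big).
\]
\item \emph{H\"older continuity of the gradient} \cite[Theorem~1.7]{Li}. Let
$\gamma\in(0,1)$ and $\Lambda'>0$. Let $\mathbf b(x,\zeta)$ be $C^1$ in $\zeta$, with
$\partial_\zeta\mathbf b$ elliptic and
$|\mathbf b(x,\zeta)-\mathbf b(y,\zeta)|\leq|x-y|^\gamma(1+|\zeta|)$. If
$u\in H^1(B_{3/2})$ solves $-\nabla\cdot\mathbf b(x,\nabla u)=h$ and $|u|,|h|\leq\Lambda'$, then
\[
\|u\|_{C^{1,\gamma'}(B_1)}\leq C,
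\]
where $\gamma'\in(0,\gamma]$ and $C$ depend only on $d,\lambda,\Lambda,\gamma,\Lambda'$.
If $\mathbf b$ is affine in $\zeta$, Schauder theory allows $\gamma'=\gamma$
\cite[Section~8.11]{GT}.
\end{enumerate}

By (E1) and scaling, a solution of $\nabla\cdot a\nabla u=0$ in $B_R$, $R\geq4$, satisfies
\begin{equation}\label{eq:DG}
\osc_{B_2}u\lesssim R^{-\beta-d/2}\|u\|_{L^2(B_R)} .
\end{equation}
For $d=1$ this holds with $\beta=1$. Indeed, $au'$ is then constant, so $u'$ has a
fixed sign and its modulus varies by a factor of at most $\Lambda/\lambda$.

Scaling also shows that the constant in (E2) depends polynomially on the H\"older
norm of the coefficients.

\begin{lemma}[Local gradient estimate]\label{lem:local}
Let $\gamma\in(0,1)$ and $H,T\geq1$. Let $\mathbf a(x,\zeta)$ be $C^1$ in $\zeta$, with
\begin{equation}\label{eq:structure}
\partial_\zeta\mathbf a\text{ elliptic},\qquad\mathbf a(x,0)=0,\qquad
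|\mathbf a(x,\zeta)-\mathbf a(y,\zeta)|\leq H|x-y|^\gamma|\zeta| .
\end{equation}
If $u\in H^1(B_2)$ solves
\begin{equation}\label{eq:general}
\frac1Tu-\nabla\cdot\big(\mathbf a(x,\nabla u)+f\big)=h,
\end{equation}
then
\[
\|u\|_{C^{1,\gamma'}(B_1)}\leq CH^C\big(\|u\|_{L^2(B_2)}+\|f\|_{C^\gamma(B_2)}+\|h\|_{L^\infty(B_2)}\big).
\]
Here $\gamma'\in(0,\gamma]$ and $C$ depend only on $d,\lambda,\Lambda,\gamma$. If
$\mathbf a$ is linear in $\zeta$, one may take $\gamma'=\gamma$.
\end{lemma}

\begin{proof}
Let first $H=1$. The conditions \eqref{eq:structure} are preserved when $\mathbf a$ is
replaced by $t^{-1}\mathbf a(x,t\zeta)$, so we may assume that the bracket on the right
equals one. We apply (E1) with $a=\int_0^1\partial_\zeta\mathbf a(x,s\nabla u)\dd s$ and
get $|u|\leq C$ in $B_{3/2}$. Then (E2) applies to $\mathbf b=\mathbf a+f$, with the
right-hand side $h-\frac1Tu$.

For general $H$ put $r:=\frac12H^{-1/\gamma}$. For every $x_0\in B_1$, the function
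$r^{-1}u(x_0+r\,\cdot)$ solves an equation of the same type on $B_2$, with $H=1$ and
with $T/r^2$ in place of $T$. Scaling back and covering $B_1$ costs a fixed power of $1/r$.
\end{proof}

The last tool is the annealed Meyers estimate of Josien and Otto
\cite[Section~7]{JO}. We include its proof, which is Meyers' perturbation
argument \cite{Me}. Recall that $\cX_r=L^2(\R^d;L^r(\Omega))$.

\begin{lemma}[Annealed Meyers estimate]\label{lem:Meyers}
There are $r_0>2$ and $C$, depending only on $d,\lambda,\Lambda$, with the following
property. Let $a$ be a random elliptic field, $T>0$, $2\leq r\leq r_0$ and $f\in\cX_r$.
Then the solution $u\in H^1(\R^d)$ of $\frac1Tu=\nabla\cdot(a\nabla u+f)$ satisfies
$\|\nabla u\|_{\cX_r}\leq C\|f\|_{\cX_r}$.
\end{lemma}

\begin{proof}
For $\tau:=\lambda/\Lambda^2$ we have $|\mathrm{Id}-\tau a|\leq\vartheta:=(1-\lambda^2/\Lambda^2)^{1/2}<1$
in the operator norm. The field $\nabla u$ is the unique solution in $\cX_2$ of
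\[
\nabla u=Q\big((\mathrm{Id}-\tau a)\nabla u-\tau f\big),\qquad
Q:=\nabla\Big(\Delta-\frac\tau T\Big)^{-1}\nabla\cdot{} .
\]
The symbol of $Q$ is $\zeta\otimes\zeta/(|\zeta|^2+\tau/T)$, so $Q$ has norm at most one
on $\cX_2$. The entries of the symbol satisfy Mikhlin's condition uniformly in $T$.
Such multipliers are bounded on $L^2(\R^d;E)$ for every UMD space $E$
\cite[Section~5.5]{HNVW}, and in particular on $\cX_4$. By complex interpolation
\cite[Section~2.2]{HNVW}, the norm of $Q$ on $\cX_r$ is at most $C^{2-4/r}$ for
$2\leq r\leq4$. Choose $r_0\in(2,4]$ with $\vartheta\,C^{2-4/r_0}<1$ and sum the Neumann series.
\end{proof}

\section{Existence and smoothness of the regularized corrector}\label{app:existence}

\begin{proof}[Proof of Lemma~\ref{lem:existence}]
In this proof constants may depend on $T$.

\textit{Step 1 (Solvability):}
Consider \eqref{eq:general} on $\R^d$, with $\mathbf a$ as in \eqref{eq:structure},
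$f\in C^\gamma(\R^d)$ and $h\in L^\infty(\R^d)$. Let $\ell(x):=e^{-c|x-x_0|}$ with
$c:=\Lambda^{-1}\sqrt{\lambda/T}$. The form
\[
(u,\psi)\mapsto\int\frac1Tu\,\ell\psi+\mathbf a(x,\nabla u)\cdot\nabla(\ell\psi)
\]
defines a Lipschitz operator on $H^1(\ell\dd x)$. It is strongly monotone, because
$|\nabla\ell|\leq c\ell$ and
$\Lambda c|\psi||\nabla\psi|\leq\frac1{2T}\psi^2+\frac\lambda2|\nabla\psi|^2$. Hence
\eqref{eq:general} has a unique solution in $H^1(\ell\dd x)$. This space does not depend
on $x_0$, and it contains both $H^1(\R^d)$ and $W^{1,\infty}(\R^d)$. The energy estimate
bounds $\|u\|_{L^2(B_2(x_0))}$ by a multiple of $\|(f,h)\|_{L^\infty}$, uniformly in
$x_0$. Lemma~\ref{lem:local} now gives
\begin{equation}\label{eq:global}
\|u\|_{C^{1,\gamma'}(\R^d)}\leq C_TH^C\big(\|f\|_{C^\gamma(\R^d)}+\|h\|_{L^\infty(\R^d)}\big).
\end{equation}
The map $\omega\mapsto\omega^T$ is linear and bounded from $L^\infty$ to $C^\eta(\R^d)$.
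Take $\mathbf a$ as in \eqref{eq:afrak}, $f=A^T(\omega^T,\xi)$, $h=0$ and $\gamma=\eta$.
This gives a unique solution $\phi^T_\xi\in C^{1,\alpha}(\R^d)$ of \eqref{eq:massive},
which is bounded on bounded sets of $(\omega,\xi)$.

\textit{Step 2 (Smooth dependence):}
Let $\mathcal Y$ be the Banach space of distributions $h+\nabla\cdot f$ with
$h\in L^\infty(\R^d)$ and $f\in C^\alpha(\R^d)$, with the quotient norm. Composition with
a smooth function is a smooth map on $C^\alpha(\R^d)$ whose derivatives are bounded on
bounded sets. The same is therefore true of
\[
\Psi\colon L^\infty\times\R^d\times C^{1,\alpha}(\R^d)\to\mathcal Y,\qquad
\Psi(\omega,\xi,u):=\frac1Tu-\nabla\cdot A^T(\omega^T,\xi+\nabla u).
\]
Its derivative in $u$ is $\frac1T-\nabla\cdot a\nabla$, with an elliptic
$a\in C^\alpha(\R^d)$. By the linear case of Step~1, with $\gamma=\gamma'=\alpha$, this is
an isomorphism onto $\mathcal Y$. By \eqref{eq:global} its inverse is bounded on bounded
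sets. The implicit function theorem shows that $\phi^T_\xi$ is smooth in $(\omega,\xi)$.
Differentiating $\Psi(\omega,\xi,\phi^T_\xi)=0$ repeatedly bounds each derivative on
bounded sets.

Stationarity follows from uniqueness. Uniqueness and the Arzel\`a--Ascoli theorem also
show that $\omega\mapsto\phi^T_\xi$ is continuous from $\Omega$ to
$C^1_{\mathrm{loc}}(\R^d)$. So $\phi^T_\xi$ is measurable, and so are its derivatives in
$\xi$, as limits of difference quotients.
\end{proof}

\end{document}
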